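# Estimating the expressibility of quantum circuit ansatze with relative error in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum architecture search uses expressibility to screen candidate ansatze, and neural networks have been trained to predict it for small circuits. These predictors have no error guarantee. The known general polynomial-time guarantee is additive, which is uninformative for quantities that are exponentially small in the number of qubits. In this work, we give training-free classical estimators with relative error. They apply to circuits of two-qubit blocks separated by Haar-random U3 gates, with any connectivity and any depth. For a class of blocks that includes Haar-random two-qubit gates and blocks of two or more CZ gates, the second frame potential and the collision probability have a fully polynomial randomized approximation scheme, with or without noise. For arbitrary blocks, including a single CZ gate, a Lee–Yang theorem gives a deterministic polynomial-time scheme at any fixed depolarizing rate. In both settings, the maximum mean discrepancy underlying the MMD expressibility is estimated to within a fraction $\varepsilon$ of its value plus $\varepsilon2^{-N}$, for $N$ qubits.

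## I. Introduction

The performance of a variational quantum algorithm depends on its ansatz, a parameterized quantum circuit (PQC). Training every candidate is expensive, so architecture search often ranks candidates by expressibility [1]. Direct evaluation of expressibility requires many circuit simulations, each with a cost exponential in the number $N$ of qubits.

Zhang, Li, He and Situ [2] replaced these simulations by a transformer that reads the circuit graph. They trained it on U3 and CZ circuits with 4 to 6 qubits and at most 39 gates. Their labels were two Kullback–Leibler (KL) measures and a maximum mean discrepancy (MMD) measure, the last with and without noise. The accuracy of such a model is established on a test set, and its training labels still require simulation.

At larger sizes the meaning of accuracy also changes. For the circuits considered here, the frame potential is at most $3^{-N}$ and the MMD expressibility is exponentially close to 1. A constant predictor therefore has a tiny additive error, although it cannot rank any two circuits. A useful predictor must resolve these exponentially small scales.

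In this work, we encode a PQC as a graph with nonnegative weights and approximate its partition function. Our contributions are the following.

1. For blocks satisfying two explicit inequalities, we estimate the frame potential and the collision probability to relative error $\varepsilon$ in time polynomial in the circuit size and $1/\varepsilon$. The connectivity, depth and noise rates are unrestricted. To our knowledge, this is new even for noiseless Haar-random two-qubit gates.
2. We prove that the weights of every two-qubit block have the Lee–Yang property. For arbitrary blocks, this gives a deterministic relative-error scheme at any fixed noise rate. Without noise, it gives the logarithms of the same quantities to within $\varepsilon N$.
3. We reduce the MMD expressibility to second moments, with an exponentially small error on its natural scale. This gives guaranteed estimators for the noiseless and noisy MMD measures used in Ref. [2].

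Our circuit model is broader than that of Ref. [2] in size, connectivity and choice of entangling gates. It differs in requiring a Haar-random U3 gate on every wire between blocks. We do not estimate the KL measures.

Section II reviews the measures and earlier methods. Section III defines the circuits and their graph encoding. Section IV constructs the estimators, Section V derives the guarantees for expressibility, and Section VI concludes.

## II. Related Work

### A. Expressibility measures

Let $d=2^N$, and let $\rho,\rho'$ be independent output states of a PQC. Sim *et al.* [1] compared the distribution of their overlap with that of Haar-random states, using both its KL divergence and its moments. The second moment is the **frame potential**
$$
\mathcal F=\mathbb E\big[(\operatorname{tr}\rho\rho')^2\big].
$$
For pure states, $\mathcal F-2/(d(d+1))$ is the squared Hilbert–Schmidt distance of $\mathbb E\rho^{\otimes2}$ from its Haar value. Thus a smaller $\mathcal F$ means better expressibility [1,3].

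Ding *et al.* [4] introduced a measure that is suited to noisy circuits. Let $X\in\mathbb R^d$ be the vector of output probabilities, and let $Y$ be uniform on the probability simplex. We keep all $d$ coordinates and use primes for independent copies. The population value of the measure is
$$
Exp_2=1-\Delta^2,\qquad
\Delta^2=\mathbb E\big[k(X,X')+k(Y,Y')-2k(X,Y)\big],
$$
where $k(x,y)=e^{-\gamma\|x-y\|^2}$. The constant $\gamma$ is fixed, and equals 25 in Ref. [2]. The noisy version is denoted $Exp_2'$.

We also use
$$
a_S=\mathbb E\big[(\operatorname{tr}\rho Z_S)^2\big],\qquad
C=\mathbb E\|X\|^2=\frac1d\sum_Sa_S,\qquad
R=\sum_Sa_S^2 .
$$
Here $S$ ranges over subsets of qubits, and $Z_S$ is the product of Pauli $Z$ operators on $S$. The quantity $C$ is the **collision probability**.

### B. Estimation of expressibility

Besides the transformer, graph neural networks have been trained to predict expressibility [5]. Shao *et al.* [6] gave a polynomial-time Monte Carlo estimator of second-moment expressibility with an additive guarantee. Tensor networks give exact moments, at exponential cost for general architectures [7,8]. Belkin *et al.* [8] also suggest Monte Carlo simulation of the associated spin model, without a convergence bound. For general ensembles, computing frame potentials is hard [9]. Table I summarizes the comparison.

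**Table I.** Guarantees of different methods.

| Method | Error guarantee | Cost for general architectures |
|---|---|---|
| Learned predictors [2,5] | none | training on simulated labels |
| Pauli-path sampling [6] | additive | polynomial |
| Tensor networks [7,8] | exact | exponential |
| Theorem 1(a,b) | relative | polynomial |

Descriptions of second moments by Markov chains and spin models are standard [10,11]. The singlet labels used below appear in Ref. [8], and their Markov chain for Haar gates appears in Ref. [12]. The description of a locally randomized gate by two parameters, and bounds on those parameters, are also known [13,14]. We derive the facts that we need.

### C. Approximate counting

Our first estimator adapts the canonical paths of Jerrum and Sinclair [15], in the winding form due to McQuillan [16]. The condition that we impose on squared weights also occurs in the work of Cai *et al.* on the eight-vertex model [17].

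The other estimators combine arguments of Suzuki and Fisher [18] and Asano [19] with the interpolation method of Barvinok [20] and Patel and Regts [21]. Wong *et al.* [22] study Lee–Yang tensors in quantum many-body problems. Our contribution is to show that circuit second moments satisfy the hypotheses of these methods on every architecture, and to connect them to the MMD measure.

## III. Circuit Ensemble

### A. Quantum circuit model

A circuit consists of $L$ two-qubit **blocks**, applied to any pairs of qubits in any order. Each block is a fixed unitary or an independently drawn random unitary. The input is a pure product state, and every qubit meets at least one block.

The blocks cut the qubit lines into $W=N+2L\le4L$ **wires**. An inner wire joins two blocks, and a boundary wire joins a block to the input or output. Each wire $w$ carries an independent Haar-random U3 gate and the noise channel
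$$
\rho\mapsto(1-p_w)\rho+p_wI/2,\qquad 0\le p_w\le1 .
$$
We put $\lambda_w=(1-p_w)^2$. A readout bit flip with probability $\beta\le1/2$ can be included by multiplying $1-p_w$ on the last wire by $1-2\beta$.

### B. Graph encoding of the circuit

Consider two copies of one qubit. Let $\Pi_0$ and $\Pi_1$ project onto the symmetric subspace and the singlet. Averaging over a U3 gate projects onto the span of the orthonormal operators
$$
|0\rangle=\Pi_0/\sqrt3,\qquad |1\rangle=\Pi_1 .
$$
A second orthonormal basis of this span is
$$
u=\frac{I\otimes I}{2}=\frac{\sqrt3|0\rangle+|1\rangle}{2},\qquad
v=\frac{\sum_{P}P\otimes P}{2\sqrt3}=\frac{|0\rangle-\sqrt3|1\rangle}{2},
$$
where $P$ ranges over the three Pauli matrices. A wire acts as
$$
D_\lambda=uu^T+\lambda vv^T
=\frac14\begin{pmatrix}3+\lambda&\sqrt3(1-\lambda)\\ \sqrt3(1-\lambda)&1+3\lambda\end{pmatrix}. \tag{1}
$$

For a bit string $x$, write $\Pi_x=\bigotimes_i\Pi_{x_i}$. A block $U$ defines transition probabilities on two-bit strings,
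$$
T(y|x)=\frac{\mathbb E\operatorname{tr}\big[\Pi_yU^{\otimes2}\Pi_xU^{\dagger\otimes2}\big]}{\operatorname{tr}\Pi_x}.
$$
These preserve parity, because $U^{\otimes2}$ commutes with the exchange of the two copies. Unitality shows that $(9,3,3,1)$ is stationary. Hence $T$ is determined by
$$
t=T(11|00),\qquad h=T(10|01),
$$
and $T(00|11)=9t\le1$. In the orthonormal basis $00,01,10,11$, the block acts as
$$
M=\begin{pmatrix}1-t&0&0&3t\\0&1-h&h&0\\0&h&1-h&0\\3t&0&0&1-9t\end{pmatrix}. \tag{2}
$$

Let $A$ be the product of the matrices (1) and (2) in circuit order, and define
$$
V=\langle0^N|A|0^N\rangle,\qquad
V_\mu=\langle0^N|A^TD_\mu^{\otimes N}A|0^N\rangle .
$$
All factors are symmetric, and $D_\lambda D_\mu=D_{\lambda\mu}$. Thus $V_\mu$ is the value $V$ of another circuit, consisting of the original blocks followed by the same blocks in reverse order.

**Lemma 1.** We have
$$
C=(2/3)^NV,\qquad \mathcal F=3^{-N}V_1,\qquad R=(4/3)^NV_{1/3}.
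$$
Moreover, $q(x)=\operatorname{tr}[\Pi_x\mathbb E\rho^{\otimes2}]$ is a probability distribution that can be sampled in $O(L)$ steps, and $q(0^N)=V$.

*Proof.* A Haar-random qubit state has second moment $|0\rangle/\sqrt3$. Hence $\mathbb E\rho^{\otimes2}$ has coordinate vector $m=3^{-N/2}A|0^N\rangle$, and $\mathcal F=\|m\|^2$.

The projector onto equal measurement outcomes averages to $\frac23\Pi_0$ on each qubit, which gives $C$. The coordinate of $m$ with $v$ on $S$ and $u$ elsewhere is $3^{|S|/2}a_S/d$. Therefore $m^TD_{1/3}^{\otimes N}m=R/d^2$.

Finally, blocks and wires act by stochastic matrices on the operators $\Pi_x/\operatorname{tr}\Pi_x$. So $q$ is the final distribution of a Markov chain started at $0^N$, and $q(0^N)=3^{N/2}m_{0^N}=V$. ∎

It remains to estimate $V$. Place a bit on each of the four legs of every block. Let $f_g(x_g)$ be the corresponding entry of (2) for block $g$. Then
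$$
V=\sum_x\omega(x),\qquad \omega(x)=\prod_gf_g(x_g)\prod_wD_{\lambda_w}(x_w). \tag{3}
$$
Here $x_w$ is the pair of bits at the ends of wire $w$. The free end of a boundary wire is fixed to 0.

### C. Properties of the encoding

The function $f_g$ vanishes on strings of odd parity. The eight even strings form four classes $\{x,\bar x\}$ under complementation. The values of $\sqrt{f_g(x)f_g(\bar x)}$ on these classes are
$$
\alpha_0=\sqrt{(1-t)(1-9t)},\quad \alpha_1=1-h,\quad \alpha_2=h,\quad \alpha_3=3t .
$$
Four nonnegative numbers satisfy the **polygon condition** if each is at most the sum of the other three.

**Lemma 2.**

(a) $V$ is a polynomial with nonnegative coefficients and degree at most one in each $\lambda_w$. Its constant term is $(3/4)^N$.

(b) For every block, $\alpha_0,\dots,\alpha_3$ satisfy the polygon condition.

*Proof.* Let $v_S$ have $v$ on $S$ and $u$ elsewhere. Then
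$$
\langle v_{S'}|M|v_S\rangle
=3^{-(|S|+|S'|)/2}\sum_{P,Q}\mathbb E\Big[\big(\tfrac14\operatorname{tr}QUPU^\dagger\big)^2\Big]\ge0, \tag{4}
$$
where $P,Q$ range over Pauli strings with supports $S,S'$. In this basis $D_\lambda=\operatorname{diag}(1,\lambda)$ and $|0\rangle=(\sqrt3u+v)/2$. Expanding $V$ proves (a).

Substituting (2) gives
$$
\langle uv|M|uv\rangle=1-h-3t,\qquad \langle vu|M|uv\rangle=h-3t. \tag{5}
$$
Both entries are nonnegative, so
$$
|\alpha_1-\alpha_2|\le1-6t=3t+(1-9t)\le\alpha_3+\alpha_0 .
$$
Also $\alpha_0,\alpha_3\le1=\alpha_1+\alpha_2$. This proves (b). ∎

We call a block **windable** if the squares $\alpha_i^2$ satisfy the polygon condition. Since $\alpha_3^2\le1/9<\alpha_1^2+\alpha_2^2$, this is equivalent to
$$
|1-2h|\le1-10t+18t^2,\qquad h(1-h)\le5t. \tag{6}
$$

**Table II.** Examples of blocks.

| Block | $t$ | $h$ | Windable |
|---|---|---|---|
| Haar-random two-qubit gate | $1/10$ | $1/2$ | yes |
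| $R_{XX}R_{YY}R_{ZZ}$, independent uniform angles | $1/12$ | $1/2$ | yes |
| Identity or SWAP | $0$ | $0$ or $1$ | yes |
| One CZ | $1/9$ | $1/3$ | no |
| $k\ge2$ CZs separated by Haar U3 pairs | $\frac{1-(-1/9)^k}{10}$ | $\frac{1-3^{-k}}2$ | yes |

By (4), the entries in (5) are the probabilities that a random one-qubit Pauli operator stays on its qubit or moves entirely to the other. They equal $(1/5,1/5)$ for a Haar gate, $(1/4,1/4)$ for the rotations, and $(1/3,0)$ for CZ.

The last row follows by taking the $k$th power of $M$, whose eigenvalues are $1,1,1-10t,1-2h$. For $k\ge2$ we have $t\ge8/81$, $1-10t\ge-1/729$ and $|1-2h|\le1/9$. These bounds imply (6).

## IV. Estimators

We count arithmetic operations and take $t$, $h$ and $p_w$ as input. Throughout, $0<\varepsilon\le1/2$. Randomized estimates succeed with probability at least $3/4$, which can be amplified by taking medians.

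### A. Markov chain estimator

**Proposition 1.** If all blocks are windable, $V$ can be estimated to relative error $\varepsilon$ in time $\widetilde O(L^9\varepsilon^{-6})$.

*Proof.*

**Step 1: add a little noise.** Replace each $\lambda_w$ by $(1-\tau)\lambda_w$. Call the resulting weights $\omega_\tau$, their sum $V(\tau)$, and their normalized distribution $\pi_\tau$. For $\eta=\varepsilon/(4W)$, Lemma 2(a) gives
$$
(1-\varepsilon/4)V\le V(\eta)\le V,\qquad V(1)=(3/4)^N .
$$
For $\tau\in[\eta,1]$, every wire entry lies in $[\theta,1]$, where $\theta=\eta/4$.

**Step 2: define the chain.** Fix such a $\tau$ and write $\pi=\pi_\tau$. With probability $1/2$, do nothing. Otherwise, choose a block and two of its legs uniformly, and propose to flip those two bits. Accept by the Metropolis rule. For neighboring states $z,z'$,
$$
\pi(z)\Pr(z\to z')=\frac{\min\{\pi(z),\pi(z')\}}{12L}. \tag{7}
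$$

**Step 3: decompose the block weights.** For even strings $x_g,y_g$, let $\mathcal P$ range over the pairings of the legs on which they differ. We construct weights $B_g(x_g,y_g,\mathcal P)\ge0$ with two properties:

- Their sum over $\mathcal P$ is $f_g(x_g)f_g(y_g)$.
- They are unchanged when a pair of $\mathcal P$ is flipped in both strings.

If the strings differ on zero or two legs, the pairing is unique and we take $B_g=f_g(x_g)f_g(y_g)$.

Suppose they differ on all four legs. Divide a circle into arcs of lengths $\alpha_0^2,\dots,\alpha_3^2$. Let $b_{ij}$ be the length of the part of arc $i$ whose antipode lies in arc $j$. Then $b_{ij}=b_{ji}$. By windability no arc exceeds half the circle, so $\sum_{j\ne i}b_{ij}=\alpha_i^2$.

If $x_g$ belongs to class $i$, flipping either pair of $\mathcal P$ moves it to one class $j\ne i$. The three pairings give the three other classes. Setting $B_g=b_{ij}$ therefore gives both properties.

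**Step 4: construct paths.** Given configurations $x,y$ of positive weight, choose a pairing independently at each block, with probability $B_g/(f_g(x_g)f_g(y_g))$. Consider the legs where $x$ and $y$ differ. Join two of them if they are paired, or if they are the ends of one wire.

The resulting graph consists of paths and cycles. Order its components, and choose a starting pair and direction in each, by a fixed rule depending only on this graph. Paths are traversed from an endpoint. Flipping the pairs in this order takes $x$ to $y$ in at most $2L$ moves.

Let $E$ be the set of legs flipped at some stage, and put $z=x\oplus E$ and $\tilde z=y\oplus E$. The product of the $B_g$ is the same for $(z,\tilde z)$ as for $(x,y)$. In particular, $z$ has positive weight.

On all but at most two wires, the passage from $(x,y)$ to $(z,\tilde z)$ either changes nothing or exchanges the two configurations. Each exceptional wire reduces the product of its two weights by at most a factor $\theta^2$.

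Fix a transition $z\to z'$. The configuration $\tilde z$ and the pairings determine the graph, its ordering and the set $E$. They therefore determine $x$ and $y$. Sending flow $\pi(x)\pi(y)$ from each $x$ to each $y$, we obtain
$$
\operatorname{flow}(z,z')
\le\frac{\theta^{-4}}{V(\tau)^2}\sum_{\tilde z}\omega_\tau(z)\omega_\tau(\tilde z)
=\theta^{-4}\pi(z).
$$
The same argument immediately after the move gives the bound $\theta^{-4}\pi(z')$.

Now apply Cauchy–Schwarz along the paths and use (7). For every function $\varphi$,
$$
\operatorname{Var}_\pi\varphi
\le L\sum_{z,z'}\operatorname{flow}(z,z')\big(\varphi(z)-\varphi(z')\big)^2
\le24L^2\theta^{-4}\,\mathcal E(\varphi),
$$
where $\mathcal E$ is the Dirichlet form of the chain. The inverse spectral gap is thus $O(L^6\varepsilon^{-4})$.

Since $V(\tau)\le1$, the all-zero state has probability at least $(8/9)^L(3/4)^W$. Starting there, the standard spectral mixing bound gives total variation error $\delta$ after $O(L^6\varepsilon^{-4}(L+\log\delta^{-1}))$ steps.

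**Step 5: remove the added noise gradually.** Put $\tau_0=1$ and
$$
\tau_{j+1}=\max\{\eta,(1-1/W)\tau_j\}.
$$
The sequence reaches $\eta$ after $r=O(W\log(W/\varepsilon))$ stages. By (1), each stage multiplies every wire entry by a factor in $[1-1/W,\,1+3/W]$. Hence $\omega_{\tau_{j+1}}/\omega_{\tau_j}$ lies in $[1/4,e^3]$. Its mean under $\pi_{\tau_j}$ is $V(\tau_{j+1})/V(\tau_j)$.

Estimate each mean from $n$ independent samples and multiply the estimates. With exact samples, the product is unbiased for $V(\eta)/V(1)$ and has relative variance at most $(1+O(1/n))^r-1$. By Chebyshev's inequality, $n=O(r/\varepsilon^2)$ gives relative error $\varepsilon/2$ with probability at least $0.9$.

Taking $\delta=1/(10rn)$ adds at most $0.1$ to the failure probability. The total cost is $\widetilde O(L^9\varepsilon^{-6})$. ∎

### B. Interpolation estimators

For arbitrary blocks we use Lemma 2(b) to locate the zeros of the partition function.

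**Lemma 3.** For every block, $\sum_xf_g(x)\prod_{\ell=1}^4y_\ell^{x_\ell}$ is nonzero whenever all $y_\ell$ have positive real part.

*Proof.* First suppose $t<1/9$. Rescale all variables and the polynomial by positive constants, so that both strings in class $i$ have weight $\alpha_i$. Substitute $y_\ell=(1-\xi_\ell)/(1+\xi_\ell)$, which maps the unit disc onto the right half-plane. After clearing denominators and ordering the variables suitably, the polynomial is $2(G+\xi_4G^*)$, where
$$
\begin{aligned}
G&=\beta_0+\beta_1\xi_1\xi_2+\beta_2\xi_1\xi_3+\beta_3\xi_2\xi_3,\\
G^*&=\beta_0\xi_1\xi_2\xi_3+\beta_1\xi_3+\beta_2\xi_2+\beta_3\xi_1 .
\end{aligned}
$$
Here $\beta_0=\sum_i\alpha_i$, and $\beta_i=\alpha_0+\alpha_i-\alpha_j-\alpha_k$ for $\{i,j,k\}=\{1,2,3\}$.

Each signed sum $\pm\beta_1\pm\beta_2\pm\beta_3$ has the form $\pm(4\alpha_i-\beta_0)$. The polygon condition therefore gives
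$$
|\beta_1|+|\beta_2|+|\beta_3|\le\beta_0 .
$$
So $G$ has no zero in the open polydisc.

On the torus $|\xi_\ell|=1$ we have $|G^*|=|G|$. Increase $\beta_0$ slightly, apply the maximum principle to $G^*/G$, and pass to the limit. This gives $|G^*|\le|G|$ inside the polydisc, and hence $G+\xi_4G^*\ne0$.

If $t=1/9$, replace $f_g(1111)=0$ by a small positive number. The polygon condition still holds. Hurwitz's theorem gives the result in the limit, since $f_g(0000)>0$. ∎

For $\lambda_w<1$, the matrix (1) has positive entries and nonnegative determinant. It can therefore be written as
$$
D_{\lambda_w}(x,x')=c_w(x)c_w(x')\big(1+\kappa_w(-1)^{x+x'}\big),
$$
with $c_w>0$ and $0\le\kappa_w<1$. Comparing cross-ratios gives
$$
\frac{1-\kappa_w}{1+\kappa_w}
=\frac{\sqrt3(1-\lambda_w)}{\sqrt{(3+\lambda_w)(1+3\lambda_w)}}\ge\frac{p_w}{3}.
$$
In particular, $\kappa_w\le1-p_w/3$.

**Lemma 4.** Suppose all $\lambda_w<1$. In (3), replace each inner $\kappa_w$ by any complex number of modulus less than one. Replace the weight of each boundary wire by any vector $(b_0,b_1)$ with $b_0\ne0$ and $\operatorname{Re}(b_1/b_0)>0$. The resulting sum is nonzero.

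*Proof.* Cut every inner wire and give each of its ends $\ell$ the weight $c_w(x_\ell)(1+(-1)^{x_\ell}\xi_\ell)$. The sum now factors over blocks. By Lemma 3, it is nonzero when all $|\xi_\ell|<1$.

Restore the wires one at a time. With the other variables fixed in the disc, the dependence on the two ends of a wire has the form
$$
A_0+A_1\xi+A_2\xi'+A_3\xi\xi' .
$$
Setting $\xi=\xi'$ gives a polynomial with no root in the open disc. Thus $A_0\ne0$ and $|A_3|\le|A_0|$. Restoring the wire replaces this expression by $A_0+\kappa_wA_3$, which is nonzero. Induction completes the proof. ∎

We use the following elementary estimate. Suppose a polynomial $H$ has degree at most $n$ and no zeros in $|z|<1/\kappa$. Factoring $H$ shows that the order-$k$ Taylor polynomial of $\ln H$ at zero has error at most
$$
\frac{n|\kappa z|^{k+1}}{1-|\kappa z|}\qquad\text{for }|\kappa z|<1. \tag{8}
$$

**Proposition 2.** For arbitrary blocks with all $p_w\ge p>0$, a deterministic algorithm computes $V$ to relative error $\varepsilon$ in time $(L/(p\varepsilon))^{O(1/p)}$.

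*Proof.* Let $H(z)$ be the sum (3) with every inner $\kappa_w$ replaced by $z\kappa_w$. Then $H(1)=V$, and $H(0)$ is an explicit product over blocks. The degree of $H$ is at most $2L$. By Lemma 4, it has no zeros in $|z|<(1-p/3)^{-1}$. By (8), it suffices to compute $\ln H$ to order
$$
k=O\big(p^{-1}\log(L/(p\varepsilon))\big).
$$

For a set $E$ of inner wires, obtain $H_E$ by setting $\kappa_w=0$ outside $E$. Define
$$
\phi_E=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\ln\frac{H_{E'}(z)}{H(0)} .
$$
Then $\ln(H(z)/H(0))=\sum_E\phi_E$. As a series in the $\kappa_w$, the function $\phi_E$ collects the monomials involving exactly the wires of $E$. Hence $\phi_E=O(z^{|E|})$.

Call two wires adjacent if they share a block. If $E$ is disconnected, the normalized sums factor over its components, so $\phi_E=0$. Each wire has at most six neighbors. There are therefore $L\,2^{O(k)}$ connected sets of at most $k$ wires. They can be enumerated, and their terms evaluated to order $k$, in time $L\,2^{O(k)}$. ∎

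**Proposition 3.** For arbitrary blocks and noise rates, including zero noise, $\ln V$ can be estimated to within $\varepsilon N$ in time $L\,N^{O(\varepsilon^{-1}\log(1/\varepsilon))}$.

*Proof.* With $q$ as in Lemma 1, define
$$
H(z)=\sum_xq(x)\prod_{i=1}^N\big(1+z(-1)^{x_i}\big)=\sum_{j=0}^NH_jz^j .
$$
Then $H(0)=1$ and $H(1)=2^NV$. Since $\Pi_0-\Pi_1$ is the swap operator,
$$
H_j=\sum_{|S|=j}\mathbb E\operatorname{tr}\rho_S^2\ge0,
$$
where $\rho_S$ is the reduced state on $S$.

Suppose first that all $\lambda_w<1$. Up to a nonzero factor, $H(z)$ is the sum (3) with each output wire assigned the weights
$$
b_x=\sqrt3\,D_{\lambda_w}(x,0)+D_{\lambda_w}(x,1)\,y,\qquad y=\frac{1-z}{1+z}.
$$
For $|z|<1$, both weights have arguments between 0 and $\arg y$. Their ratio thus has positive real part, and Lemma 4 gives $H(z)\ne0$. Hurwitz's theorem extends this conclusion to $\lambda_w=1$.

Put $z_0=e^{-\varepsilon/3}$. Nonnegativity of the coefficients gives
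$$
0\le\ln H(1)-\ln H(z_0)\le\varepsilon N/3 .
$$
By (8), truncating $\ln H(z_0)$ at order $k=O(\varepsilon^{-1}\log(1/\varepsilon))$ adds an error of at most $\varepsilon N/3$.

Each $H_j$ is the mean of a function of $x\sim q$ bounded by $N^j$. By Hoeffding's inequality, $N^{O(k)}$ samples estimate $H_1,\dots,H_k$ to within $\delta=\varepsilon/(3k(2N)^k)$.

The $j$th coefficient of $\ln H$ is a sum of at most $2^j$ terms $\pm H_{j_1}\cdots H_{j_i}/i$, with $j_1+\dots+j_i=j$. Sampling changes each term by at most $N^j\delta$. The additional error is therefore at most $\varepsilon/3$. ∎

## V. Results

### A. Results of frame potential estimation

**Theorem 1.** For the circuits of Section III, on any connectivity and at any depth, the following hold for each of $\mathcal F$, $C$ and $R$.

(a) If all blocks satisfy (6), a randomized algorithm attains relative error $\varepsilon$ in time $\widetilde O(L^9\varepsilon^{-6})$, for any noise rates including zero.

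(b) If all $p_w\ge p>0$, a deterministic algorithm attains relative error $\varepsilon$ in time $(L/(p\varepsilon))^{O(1/p)}$, for arbitrary blocks.

(c) For arbitrary blocks and noise rates, a randomized algorithm estimates the logarithm to within $\varepsilon N$ in time $L\,N^{O(\varepsilon^{-1}\log(1/\varepsilon))}$.

*Proof.* By Lemma 1, each quantity is an explicit multiple of $V$, $V_1$ or $V_{1/3}$. The doubled circuits have $2L$ blocks of the original types. Their middle wires have parameters $\mu\lambda_w^2\le\lambda_w$, so any lower bound on the noise rates is preserved. Apply Propositions 1–3. ∎

In cases (a) and (b), any two ansatze whose frame potentials differ by a factor of at least $1+1/\mathrm{poly}(L)$ can thus be ranked in polynomial time. Neither case assumes anticoncentration.

### B. Results of $Exp_2$ and $Exp_2'$ estimation

The Gaussian kernel involves moments of every order. We show that the final layer of U3 gates suppresses the higher ones.

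**Lemma 5.** Let independent Haar-random single-qubit gates act on any random $N$-qubit state before measurement. Then
$$
\mathbb E\|X\|^4\le(13/15)^N\,\mathbb E\|X\|^2 .
$$

*Proof.* Condition on the state $\rho$ before these gates. Put
$$
\Omega=\Pi_0^{\otimes N}\rho^{\otimes2}\Pi_0^{\otimes N},\qquad \nu=\operatorname{tr}\Omega\le1 .
$$
For a measurement axis $n$, let $J(n)$ project onto equal outcomes in the two copies. It has rank two within the three-dimensional symmetric subspace. Write $J(n)=\frac23\Pi_0+K(n)$.

The operator $K(n)$ has mean zero and squared Hilbert–Schmidt norm $2/3$. Its span over all axes is the five-dimensional spin-2 representation. By Schur's lemma, its covariance is $2/15$ times an orthogonal projector.

Now
$$
\|X\|^2=\sum_S(2/3)^{N-|S|}\operatorname{tr}\Big[\Omega_S\bigotimes_{i\in S}K(n_i)\Big],
$$
where $\Omega_S$ is the partial trace onto $S$. Distinct terms are orthogonal under the average over axes, and $\operatorname{tr}\Omega_S^2\le\nu^2$. Hence
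$$
\mathbb E\|X\|^2=(2/3)^N\nu,\qquad
\mathbb E\|X\|^4\le(4/9+2/15)^N\nu^2 .
$$
Their ratio is at most $(13/15)^N$. Averaging over $\rho$ completes the proof. ∎

Let $C_H=2/(d+1)$ be the Haar collision probability. Define $\Gamma\ge0$ by
$$
\begin{aligned}
\Gamma^2&=(C-C_H)^2+\frac2{d^2}\sum_{S\ne\emptyset}\Big(a_S-\frac1{d+1}\Big)^2\\
&=(C-C_H)^2+\frac2{d^2}\Big[R-1-\frac{2(dC-1)}{d+1}+\frac{d-1}{(d+1)^2}\Big].
\end{aligned} \tag{9}
$$

**Lemma 6.** With or without noise,
$$
|\Delta-\gamma\Gamma|\le6\gamma^{3/2}(13/15)^{N/2}C .
$$

*Proof.* Subtract the uniform probability vector from $X$ and $Y$, obtaining $\tilde X$ and $\tilde Y$. This leaves the kernel unchanged. The Gaussian kernel has the feature map
$$
\Phi(x)=e^{-s}\bigoplus_{j\ge0}\sqrt{\frac{(2\gamma)^j}{j!}}\;x^{\otimes j},\qquad s=\gamma\|x\|^2,
$$
so $\Delta=\|\mathbb E\Phi(\tilde X)-\mathbb E\Phi(\tilde Y)\|$.

Both distributions are invariant under flipping any output bit. The mean of the $j=1$ component is therefore a constant vector with sum zero, and vanishes.

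Approximate the $j=0$ component by $1-s$ and the $j=2$ component by $\sqrt2\gamma\,x^{\otimes2}$. Discard the components with $j\ge3$. The squared errors are at most $s^3/2$, $2s^3$ and $(2s)^3/6$, respectively. The last bound is the probability bound for a Poisson variable of mean $2s$ to be at least 3. The total error has norm at most $2s^{3/2}$.

Bit-flip invariance also makes both covariance matrices diagonal in the Walsh basis. For $S\ne\emptyset$, their eigenvalues are $a_S/d$ and $1/(d(d+1))$. Thus the difference of the approximate feature means has norm exactly $\gamma\Gamma$.

Depolarizing noise commutes with the final U3 gates, so Lemma 5 applies to $X$. It also applies to $Y$, which is the output distribution of a Haar-random state. Cauchy–Schwarz gives
$$
\mathbb E\|\tilde X\|^3\le(13/15)^{N/2}C,\qquad
\mathbb E\|\tilde Y\|^3\le(13/15)^{N/2}C_H .
$$
Finally, $C\ge1/d$ implies $C_H\le2C$. Adding the errors proves the claim. ∎

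Since $R\le(dC)^2$, we have $\Gamma=O(C)$. Lemmas 1 and 6 then give $\Delta=O((2/3)^N)$. This is why an additive guarantee for $Exp_2$ becomes uninformative.

**Theorem 2.** Assume that the blocks can be sampled efficiently. Suppose that either all blocks satisfy (6), or all $p_w\ge p$ for a fixed $p>0$. Then a randomized algorithm, polynomial in $L$ and $1/\varepsilon$, returns $\hat\Delta$ such that
$$
|\hat\Delta-\Delta|\le\varepsilon\big(\Delta+2^{-N}\big).
$$
Here $\Delta=\sqrt{1-Exp_2}$ without noise and $\Delta=\sqrt{1-Exp_2'}$ with noise.

*Proof.* Let $\delta=c\varepsilon$, where $c>0$ is a sufficiently small constant depending on $\gamma$.

If $6\gamma^{3/2}(13/15)^{N/2}>\delta$, then $d$ is polynomial in $1/\varepsilon$. Simulate the density matrices directly and estimate the three kernel means. Polynomially many samples give $\Delta^2$ to within $(\varepsilon/d)^2$, and hence $\Delta$ to within $\varepsilon/d$.

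Otherwise, use Theorem 1 to estimate $C$ and $R$ to relative error $\delta^2$. Substitute the estimates into (9), replacing a negative result by zero. Since $R\le(dC)^2$ and $1/d\le C$, the error in $\Gamma^2$ is $O(\delta^2C^2)$. The error in $\Gamma$ is therefore $O(\delta C)$. By Lemma 6, the output $\hat\Delta=\gamma\hat\Gamma$ has error $O(\delta C)$.

It remains to compare $C$ with $\Delta$. Equation (9) and Lemma 6 give
$$
C\le\Gamma+C_H\le(\Delta+\delta C)/\gamma+2/d .
$$
For $\delta\le\gamma/2$, this implies $C\le2\Delta/\gamma+4/d$. Choosing $c$ small enough proves the theorem. ∎

## VI. Conclusion

We have shown that the frame-potential and MMD expressibilities of a large family of ansatze can be estimated from the circuit graph in polynomial time. The estimators require no training and place no restriction on connectivity or depth. Their errors are controlled on the exponentially small scales that distinguish large circuits.

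The guarantees are asymptotic and the exponents are large. We report no numerical experiments and claim no practical speedup at 4 to 6 qubits.

Three problems remain open. For noiseless circuits with one CZ per block, we obtain Theorem 1(c) but no polynomial-time relative-error scheme. Uniformly distributed Euler angles and CZ gates with no intervening U3, both present in the dataset of Ref. [2], fall outside our model. Finally, the KL measures depend on the whole fidelity distribution and will require information beyond second moments.

## References

[1] S. Sim, P. D. Johnson and A. Aspuru-Guzik, Adv. Quantum Technol. **2**, 1900070 (2019).

[2] F. Zhang, J. Li, Z. He and H. Situ, *Learning the expressibility of quantum circuit ansatz using transformer*, arXiv:2405.18837.

[3] K. Nakaji and N. Yamamoto, Quantum **5**, 434 (2021).

[4] C. Ding, X.-Y. Xu, S. Zhang, H.-L. Huang and W.-S. Bao, Phys. Rev. A **106**, 042421 (2022).

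[5] S. Aktar, A. Bärtschi, D. Oyen, S. Eidenbenz and A.-H. A. Badawy, arXiv:2405.08100.

[6] Y. Shao, Z. Chen, Z. Wei and Z. Liu, arXiv:2509.11307.

[7] P. Braccia, P. Bermejo, L. Cincio and M. Cerezo, arXiv:2403.01706.

[8] D. Belkin, J. Allen and B. K. Clark, arXiv:2510.23726.

[9] Y. Nakata, Y. Takeuchi, M. Kliesch and A. Darmawan, arXiv:2410.23353.

[10] A. W. Harrow and R. A. Low, arXiv:0802.1919.

[11] A. M. Dalzell, N. Hunter-Jones and F. G. S. L. Brandão, arXiv:2011.12277.

[12] *Brickwork circuits are approximate unitary 2-designs in logarithmic depth*, arXiv:2612.34759.

[13] B. Jonnadula, P. Mandayam, K. Życzkowski and A. Lakshminarayan, Phys. Rev. Research **2**, 043126 (2020).

[14] B. Ware *et al.*, *A sharp phase transition in linear cross-entropy benchmarking*, arXiv:2305.04954.

[15] M. Jerrum and A. Sinclair, SIAM J. Comput. **22**, 1087 (1993).

[16] C. McQuillan, *Approximating Holant problems by winding*, arXiv:1301.2880.

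[17] J.-Y. Cai, T. Liu, P. Lu and J. Yu, *Approximability of the eight-vertex model*, Computational Complexity Conference (2020).

[18] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[19] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).

[20] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[21] V. Patel and G. Regts, SIAM J. Comput. **46**, 1893 (2017).

[22] B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, arXiv:2602.03605.
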